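\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{CLA}[TEO]{Claim}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem*{introcorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[TEO]{Remark}

\newcommand\OO{{\mathcal O}}
\newcommand\EE{{\mathcal E}}
\newcommand\proj{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\wC{\widetilde C}
\newcommand\Res{\operatorname{Res}}
\newcommand\Wr{\operatorname{Wr}}
\newcommand\im{\operatorname{Im}}

\begin{document}

\title[Recognizing hyperplane sections of abelian surfaces]{Recognizing hyperplane sections of abelian surfaces by a single Wahl map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colombo, Frediani and Pareschi found a condition on the second Wahl map which holds for every curve on an abelian surface. They conjectured a converse, under a suitable Brill-Noether hypothesis. We prove the converse for all curves of any fixed gonality $k\ge 9$ and large genus, and we prove the analogous statement for each Wahl map of higher order. The case of maximal gonality is left open.
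\end{abstract}

\section{Introduction}

Can one tell from the canonical model of a curve $C$ whether it lies on an abelian surface? For K3 surfaces the corresponding question is governed by the first of the Wahl maps
$$\gamma^m_C:H^0(C\times C,I_\Delta^m\otimes K_C\boxtimes K_C)\rightarrow H^0(K_C^{m+2}),$$
through two results:

\noindent - Wahl's theorem (\cite{W1}): $\gamma^1_C$ is not surjective if $C$ lies on a K3 surface.

\noindent - Its converse, due to Wahl and Arbarello-Bruno-Sernesi (\cite{W2}, \cite{ABS}): a canonical curve of genus $\ge 11$ and gonality $\ge 5$ with non-surjective $\gamma^1_C$ is a hyperplane section of a surface other than a cone.

For abelian surfaces the relevant map is $\gamma^2_C$, which is surjective for the general curve of genus $\ge 18$ (\cite{CCM}). Given a base-point-free $2$-dimensional subspace $W\subset H^0(K_C)$, consider the condition
\begin{equation}\tag{$G_m$}
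\im(\gamma^m_C)\subseteq S^mW\cdot H^0(K_C^2).
\end{equation}
The right-hand side has codimension $m$ in $H^0(K_C^{m+2})$. Colombo, Frediani and Pareschi (\cite{CFP}) proved that $(G_2)$ holds when $C$ lies on an abelian surface $X$ and $W=H^0(\Omega^1_X)$. They conjectured that this characterizes such curves, provided $C$ is general enough in the sense of Brill-Noether theory. We know of no published converse. Our main result is the following.

\begin{theoremalpha}\label{main}
For every $m\ge 2$ there is a constant $c$ with the following property. Let $C$ be a smooth complex projective curve of gonality $k$ and genus $g$, with
$$k\ge \max(9,2m+3),\qquad g\ge (ck)^{1+\log_2k},$$
and let $W\subset H^0(K_C)$ be a base-point-free $2$-dimensional subspace. Then $(G_m)$ holds if and only if $C$ has an embedding in an abelian surface $X$ such that $W=H^0(\Omega^1_X)$.
\end{theoremalpha}

Since $k>4$, no elliptic curve of $X$ has degree $\le 2$ on $C$. So $\OO_X(C)$ is very ample by Reider's theorem (\cite{Re}), and for $m=2$ we obtain

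\begin{introcorollary}
Fix $k\ge 9$. A $k$-gonal curve of sufficiently large genus $g$ is a hyperplane section of an abelian surface in $\proj^{g-2}$ if and only if $\im(\gamma^2_C)\subseteq S^2W\cdot H^0(K_C^2)$ for some base-point-free canonical pencil $W$.
\end{introcorollary}

Let us comment on the hypotheses. The lower bound on the gonality is a Brill-Noether assumption of the same kind as in \cite{ABS}, and some such bound is necessary (Remark \ref{biell}). Nothing is assumed about the monodromy or the ramification of the $g^1_k$, and no degenerate surfaces appear in the conclusion.

The bound on the genus, on the other hand, is a real restriction. It excludes Brill-Noether-Petri general curves, \emph{for which we do not settle the conjecture}. The proof also shows that all abelian surfaces occurring in our range are non-simple. Typical examples are the general curves of bidegree $(n,d)$, $d\gg n\ge 5$, on a product of two elliptic curves.

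One implication of Theorem \ref{main} needs no hypothesis. It extends the main theorem of \cite{CFP} to all orders. By contrast, for $m\ge 2$ the map $\gamma^m_C$ is surjective for general K3 sections of large genus (\cite{RO}).

\begin{theoremalpha}\label{direct}
If $C$ is a smooth curve of genus $\ge 2$ on an abelian surface $X$, then $W=H^0(\Omega^1_X)$ satisfies $(G_m)$ for all $m\ge 2$.
\end{theoremalpha}

The proof of the converse in \cite{W2}, \cite{ABS} integrates a first-order deformation of the cone over $C$. A cokernel of $\gamma^2_C$ provides no such deformation, and we construct the group law of $X$ instead. We present $C$ as a cover of a curve $B$ of small genus. From $(G_m)$ we obtain functions of three points of a fibre, with poles only where two of the points meet. Combinations of them without poles are forced to be symmetric in all the points of the fibre. This implies that $B$ is elliptic, and then that our functions satisfy the Frobenius-Stickelberger formula
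\begin{equation}\label{FS}
(\zeta(u)+\zeta(v)+\zeta(w))^2=\wp(u)+\wp(v)+\wp(w),\qquad u+v+w=0.
\end{equation}
The fibres of $X\to B$ are recovered from this identity.

Several ingredients have antecedents. Testing gaussian maps on multiples of the ramification divisor of a pencil goes back to Voisin (\cite{Vo}; see \cite{CF} for $\gamma^2$). Relative syzygies are related to functions on the Galois closure in \cite{CVZ}. Lemma \ref{cubic} is a variant of the description of pointed curves of genus one by Lekili and Polishchuk (\cite{LP}).

\section{Preliminaries on gaussian maps and covers}

\subsection{Residue functionals}
In a local coordinate, $\gamma^m_C$ sends $(z-z')^ma(z,z')\,dz\boxtimes dz'$ to $a(z,z)\,dz^{m+2}$. Let $\omega,\omega_0$ be a basis of $W$. Put $\varphi=\omega_0/\omega$ and, for $s\in\CC$ and $\tau\in H^0(K_C^{m+2})$,
$$\omega_s=\omega_0-s\omega,\qquad f_s(\tau)=\sum_{\omega_s(p)=0}\Res_p\frac{\tau}{\omega_s\,\omega^m}.$$
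We have $S^mW=\CC\,\omega^m+\omega_sS^{m-1}W$. Hence, by the residue theorem, $f_s$ vanishes on $S^mW\cdot H^0(K_C^2)$. In the other direction we have

\begin{LEM}\label{interp}
Let $L$ be a line bundle on $C$ and let $\tau\in H^0(K_C^m\otimes L)$. Assume that $f_s(\tau q)=0$ for all $q\in H^0(K_C^2\otimes L^{-1})$ and for $m+1$ distinct values of $s$. Then
$$\tau=\omega^mF(\varphi)+\beta\prod\nolimits_s\omega_s,$$
where $F$ is a polynomial of degree $\le m$ with coefficients in $H^0(L)$, and $\beta\in H^0(L\otimes K_C^{-1})$.
\end{LEM}
\begin{proof}
By Serre duality, the principal part of $\tau/(\omega_s\omega^m)$ along the zeros of $\omega_s$ is that of $q_s/\omega_s$, for some $q_s\in H^0(L)$. Choose $F$ with $F(s)=q_s$ at the given values. Then $\tau-\omega^mF(\varphi)$ is divisible by each of these $\omega_s$, and their divisors are disjoint.
\end{proof}

\subsection{Covers with many collisions}
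Let $\pi:C\to B$ be a cover of degree $n\ge2$ of a curve of genus $h$. We often omit pull-backs of line bundles. Put $N=K_C\otimes T_B$, let $\rho=d\pi\in H^0(N)$, and let $R$ be the divisor of $\rho$. The kernel $\EE$ of the trace $\pi_*N\to\OO_B$ is dual to $\pi_*\OO_C/\OO_B$.

Let $\wC\to B$ be a Galois cover, with group $G$, which factors through $C$. We call the $B$-morphisms $p_1,\dots,p_n:\wC\to C$ the \emph{sheets}. \emph{All degrees on $\wC$ will be divided by $|G|$}, so that they do not change when $\wC$ is enlarged.

Two sheets \emph{meet} at $x\in\wC$ if they take the same value there. This divides the sheets into \emph{clusters} at $x$. If $\pi$ is given by $t=z^e$ near the common value, the cluster has $e$ elements, and the functions $z_i=z\circ p_i$ differ by $e$-th roots of unity. The divisors $D_{ij}=(p_i,p_j)^*\Delta$ satisfy
\begin{equation}\label{sumD}
\sum_{j\ne i}D_{ij}=p_i^*R\quad\text{for each }i,\qquad \sum_{i\ne j}\deg D_{ij}=\deg R.
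\end{equation}
The part of $p_i^*R$ lying over one point of $B$ has degree at most $1$.

Consider the graph on $\{1,\dots,n\}$ whose edges are the pairs with $\deg D_{ij}>\lambda$, where $\lambda=c(h+1)$. We say that $\pi$ is \emph{$c$-connected} if this graph is connected. In that case (\ref{sumD}) and the Hurwitz formula give
\begin{equation}\label{large}
2g-2\ge n(\lambda-2).
\end{equation}

\begin{LEM}\label{exists}
Let $c\ge2$. A $k$-gonal curve of genus $g\ge(ck)^{1+\log_2k}$ has a $c$-connected map $\pi:C\to B$ of degree $\ge 2$.
\end{LEM}
\begin{proof}
Start from a map of degree $k$ to $\proj^1$. If $C\to B$ is not $c$-connected, $G$ permutes the components of its graph. They are therefore the fibres of an intermediate cover $C\to B'$, of degree $n'\le n/2$. Let $h'$ be the genus of $B'$. Applying (\ref{sumD}) to both covers we get
$$n'(2h'-2)\le n(2h-2)+n^2\lambda,$$
whence $h'+1\le cn^2(h+1)$. Now repeat. If the process reached degree $1$, it would do so in at most $\log_2k$ steps, and we would get $g+1\le(ck)^{1+\log_2k}$.
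\end{proof}

From now on $m$ is fixed, and \emph{bounded} means: at most $h+1$ times a constant depending only on $m$, in absolute value. Only finitely many such constants occur below. We take $c$ large with respect to all of them, and we assume that $\pi$ is $c$-connected.

\begin{LEM}\label{rigid}
Let $\Phi_I$ be meromorphic functions of bounded degree on $\wC$, indexed by the $d$-tuples $I=(i_1,\dots,i_d)$ of distinct sheets. Let $\Sigma\subset B$ have bounded cardinality. Assume that near each $x\in\wC$ lying over a point $b\notin\Sigma$ one has $\Phi_I=\Phi(p_{i_1},\dots,p_{i_d})$ for all $I$, for some function $\Phi$ holomorphic near $\pi^{-1}(b)^d$. Then $\Phi_I$ does not depend on $I$.
\end{LEM}
\begin{proof}
Let $\{i,j\}$ be an edge, and let $I'$ be the image of $I$ under the transposition $(i\,j)$. Away from $\Sigma$, the function $\Phi_I-\Phi_{I'}$ vanishes on $D_{ij}$, that is, on a divisor of degree $>\lambda-|\Sigma|$. So it is zero. These transpositions generate the symmetric group.
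\end{proof}

The Lemma also applies to holomorphic sections of a line bundle of bounded degree on $B$: one divides by a meromorphic section with a bounded number of zeros and poles.

\begin{LEM}\label{pos}
Let $L$ be a line bundle of bounded degree on $B$. Then:

\noindent (a) $H^0(C,\pi^*L)=H^0(B,L)$;

\noindent (b) $H^1(\EE\otimes\EE\otimes L)=0$, and $H^0(\EE\otimes L)^{\otimes2}\to H^0(\EE\otimes\EE\otimes L^2)$ is surjective;

\noindent (c) if $n\ge3$, the map $H^0(S^2\EE\otimes L)\to H^0(C,N^2\otimes L)$ is surjective.
\end{LEM}
\begin{proof}
Part (a) is the case $d=1$ of Lemma \ref{rigid}. It says that $H^0(\EE^\vee\otimes L)=0$. By Riemann-Roch, the minimal slope of $\EE$ is then at least $\deg L-h+1$, so it exceeds any prescribed bounded quantity. Minimal slopes add under tensor product. Moreover, multiplication of global sections is surjective for two bundles of minimal slope $>2h$ (\cite{Bu}). This gives (b).

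For $n\geq 3$ the map $S^2\EE\to\pi_*N^2$ is surjective, since the fibres of $\pi$ are arithmetically Gorenstein of degree $n$ in $\proj^{n-2}$ (\cite{CE}, Th.~2.1). Let $\mathcal I$ be its kernel. We must show that $\mathcal I^\vee\otimes K_B\otimes L^{-1}$ has no sections.

The bundle $\mathcal I^\vee$ is a quotient of $S^2\pi_*\OO_C$. Its general fibre consists of the symmetric matrices $(b_{ij})$, modulo the diagonal ones and those of the form $(a_i+a_j)$. Thus a section gives global sections $b_{ij}+b_{lq}-b_{il}-b_{jq}$ on $\wC$, for distinct $i,j,l,q$. These are all equal by Lemma \ref{rigid}. They change sign when $j$ and $l$ are exchanged, so they vanish. Hence $a_i=\frac12(b_{ij}+b_{il}-b_{jl})$ depends only on $i$, and $b_{ij}=a_i+a_j$ for $i\ne j$.
\end{proof}

\subsection{Wronskians and cocycles}
Let $L$ be a line bundle on $B$, and let $r$ be a section of $T_C\otimes L$ on the scheme $R$. The Wronskian $\Wr(a\,dz,b\,dz)=(a'b-ab')dz^3$ is $\OO_B$-bilinear modulo $\rho$. So we can define
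$$\langle r,\sigma\rangle=\sum_{p\in R}\Res_p\frac{r\Wr(\sigma)}{\rho},\qquad \sigma\in H^0(\wedge^2\EE\otimes K_B\otimes L^{-1}).$$

Let $U\subset B$ be a small disc, with coordinate $t$, on which $L$ is trivialized. A \emph{kernel with residue $r$} over $U$ is a skew-symmetric meromorphic function $Z$ on $\pi^{-1}(U)^2$ of the following form. On the square of each ramified component of $\pi^{-1}(U)$ it is $\hat r(z)/(z-z')$ plus a holomorphic function, where $\hat r\,\partial_z$ extends $r$. Elsewhere it is holomorphic.

A \emph{cocycle with residue $r$} is a family of meromorphic sections $\kappa_{ijl}$ of $L$ on $\wC$, for distinct $i,j,l$, such that over a disc around any point of $B$
$$\kappa_{ijl}=Z_{ij}+Z_{jl}+Z_{li},\qquad Z_{ij}=Z(p_i,p_j),$$
for some kernel $Z$ with residue $r$. It is alternating, $G$-equivariant, and satisfies
\begin{equation}\label{coc}
\kappa_{ijl}-\kappa_{ijq}+\kappa_{ilq}-\kappa_{jlq}=0.
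\end{equation}

The extension $\hat r$ can be prescribed freely. Indeed the function
$$\frac1{z-z'}\Big(\frac{t'(z)+t'(z')}2-\frac{t(z)-t(z')}{z-z'}\Big)$$
is holomorphic, and its second term vanishes on pairs of distinct points of a fibre. In particular $Z$ can be taken holomorphic at the components of $R$ on which $r$ is zero.

\begin{LEM}\label{cocycle}
If $\langle r,\cdot\rangle=0$, there is a cocycle with residue $r$. If $n\ge4$, a cocycle determines its residue.
\end{LEM}
\begin{proof}
The fibre of $\wedge^2\EE^\vee$ at an unbranched point consists of the skew matrices $(Z_{ij})$ modulo those of the form $(a_i-a_j)$. Such a class is determined by the sums $Z_{ij}+Z_{jl}+Z_{li}$. So a kernel $Z$ near a branch point $b$ defines a meromorphic section of $\wedge^2\EE^\vee\otimes L$.

Pair it with a local section $\sigma$, written as $\sigma(z,z')\,dz\boxtimes dz'/dt$. Up to a constant factor we get the $1$-form
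$$\sum_{i\ne j}\frac{(Z\sigma)(z_i,z_j)}{t'(z_i)t'(z_j)}\,dt.$$
The function $Z\sigma$ is holomorphic. Hence the same sum over all $i,j$, being a trace, is holomorphic. The residue at $b$ is therefore minus that of the diagonal terms, namely
\begin{equation}\label{locres}
-\sum_{p\in\pi^{-1}(b)}\Res_p\frac{r\Wr(\sigma)}\rho.
\end{equation}
If $\langle r,\cdot\rangle=0$, Serre duality gives a global meromorphic section of $\wedge^2\EE^\vee\otimes L$ with these principal parts. Local holomorphic sections lift to holomorphic skew functions, so this is the required cocycle.

Conversely, a cocycle determines (\ref{locres}) for all local $\sigma$. So it suffices to show that the $\Wr(\sigma)$ span $\OO_R$ over $b$. The fibre $\EE_b$ is the hyperplane of $\bigoplus_p(\CC[z]/z^{e_p})\,dz/dt$ on which the top coefficients add up to zero. If $\pi^{-1}(b)$ has two points $p\ne q$, we can choose two elements freely at $p$ and complete them by multiples of $z^{e_q-1}$ at $q$. Their Wronskian is arbitrary at $p$ and zero elsewhere. If there is only one point, the Wronskians of $1,z,\dots,z^{n-2}$ span $\CC[z]/z^{n-1}$, because $n\ge4$.
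\end{proof}

\section{The higher Wahl maps of curves on abelian surfaces}

Here we prove Theorem \ref{direct}. The difference map $C\times C\to X$ is generically finite, and its fibre over $0$ is $\Delta$. Let $\Omega$ belong to the source of $\gamma^m_C$, and view it as a $2$-form. Its trace is a holomorphic $2$-form on $X$ (Abel's theorem, see \cite{Gr}), hence a constant one.

For general $s$ the form $\omega_s$ has simple zeros. Take linear coordinates on $X$ with $dx=\omega$ and $dy=\omega_s$. Near a zero of $\omega_s$ the curve is a graph $y=\eta(x)$, with $\eta'(0)=0\ne\eta''(0)$, and $\Omega=(x-x')^ma(x,x')\,dx\wedge dx'$.

For small $\varepsilon\ne0$ the fibre over $(\varepsilon,0)$ consists of short horizontal chords. By the implicit function theorem there is exactly one near each zero of $\omega_s$. The Jacobian there is $\eta'(x)-\eta'(x')=\varepsilon\eta''(0)+O(\varepsilon^2)$. So the value of the trace is
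$$\varepsilon^{m-1}\sum\frac{a(0,0)}{\eta''(0)}+O(\varepsilon^m)=\varepsilon^{m-1}f_s(\gamma^m_C(\Omega))+O(\varepsilon^m).$$
Since this is constant and $m\ge2$, we get $f_s(\gamma^m_C(\Omega))=0$. Lemma \ref{interp}, with $L=K_C^2$, now gives $(G_m)$.\qed

\section{Recovering the abelian surface from a Wahl map}

It remains to prove the ``only if'' part of Theorem \ref{main}. Assume $(G_m)$, and let $\pi:C\to B$ be given by Lemma \ref{exists}. We choose $\omega\in W$ with simple zeros, none of them on $R$. A value $s$ is called \emph{general} if $\omega_s$ has no zero on $R$.

\subsection{Two consequences of $(G_m)$}
Let $A$ be a line bundle of degree $2h+1$ on $B$. As it is very ample, there are $\tau_1,\tau_2\in\wedge^2H^0(A)$ whose Wronskians $w_1,w_2\in H^0(K_B\otimes A^2)$ have no common zero. The pull-back of $\tau_i$ to $C\times C$ vanishes on $\Delta$, with leading coefficient $\rho w_i$.

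\begin{LEM}\label{poly}
We have $h\le1$ and $n\ge5$. Moreover
\begin{equation}\label{F}
\rho^m=\omega^mF(\varphi)
\end{equation}
for a polynomial $F(s)=F_0s^m+\cdots$ with coefficients in $H^0(B,T_B^m)$ and $F_0\ne0$.
\end{LEM}
\begin{proof}
We first show that
\begin{equation}\label{contains}
\rho^m\cdot H^0(K_C^2\otimes K_B^m)\subseteq\im(\gamma^m_C).
\end{equation}
For $\alpha,\beta\in H^0(\EE\otimes K_B\otimes A^{-m})\subset H^0(K_C\otimes A^{-m})$ we have
$$\gamma^m_C(\tau_i^m\cdot\alpha\boxtimes\beta)=\rho^mw_i^m\alpha\beta.$$
By Lemma \ref{pos}(b) and the base-point-free pencil trick, the products $w_i^m\alpha\beta$ span $H^0(S^2\EE\otimes K_B^{m+2})$. If $n\ge3$, (\ref{contains}) follows from Lemma \ref{pos}(c).

If $n=2$, then $N=\pi^*\EE$ and $\pi_*N^2=\EE^2\oplus\rho\,\EE$. We still have to obtain $\rho^{m+1}H^0(K_B^{m+2}\otimes\EE)$. Pulling back to $C\times C$ and multiplying by $\rho$ on the first factor, we see that it suffices to prove the surjectivity of
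$$H^0(B\times B,I^m_{\Delta}\otimes K_B\boxtimes(K_B\otimes\EE))\to H^0(K_B^{m+2}\otimes\EE).$$
The gonality of $B$ is at least $m+2$, so $K_B$ separates $m$-jets. The cokernel therefore injects into $H^1(M\otimes K_B\otimes\EE)$, where $M$ is the kernel of the evaluation of $m$-jets on $H^0(K_B)\otimes\OO_B$. The bundle $M^\vee$ is globally generated of bounded degree, whereas $\deg\EE=\deg D_{12}>\lambda$. Hence $H^0(M^\vee\otimes\EE^{-1})=0$, and (\ref{contains}) holds in this case too.

Now apply Lemma \ref{interp} to $\tau=\rho^m$ and $L=\pi^*T_B^m$. By (\ref{large}) the term $\beta$ is zero. By Lemma \ref{pos}(a) the coefficients of $F$ come from $B$. Evaluating (\ref{F}) at a zero of $\omega$ shows that $F_0\ne0$. So $h\le1$, and $9\le k\le2n$.
\end{proof}

\begin{LEM}\label{rs}
For general $s$, the section $r_s=F(s)/\omega_s$ of $T_C\otimes T_B^m$ on $R$ satisfies $\langle r_s,\cdot\rangle=0$.
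\end{LEM}
\begin{proof}
As above, $H^0(\wedge^2\EE\otimes K_B^{m+1})$ is spanned by the elements $\sigma=w_i^{m-1}\alpha\wedge\beta$, with $\alpha,\beta\in H^0(\EE\otimes K_B\otimes A^{1-m})$. Put $\xi=w_i^{m-1}\Wr(\alpha,\beta)$. Then $\rho^{m-1}\xi$ is the image of $\tau_i^{m-1}(\alpha\boxtimes\beta-\beta\boxtimes\alpha)$ under $\gamma^m_C$. By $(G_m)$, (\ref{F}) and the residue theorem,
$$0=f_s(\rho^{m-1}\xi)=\sum_{\omega_s(p)=0}\Res_p\frac{F(s)\,\xi}{\rho\,\omega_s}=-\langle r_s,\sigma\rangle.\qedhere$$
\end{proof}

\subsection{The base is elliptic}

\begin{LEM}\label{base}
The curve $B$ is elliptic, $W$ is spanned by $\pi^*H^0(K_B)$ and $\omega$, and there is a cocycle with residue $1/\omega$.
\end{LEM}
\begin{proof}
The main point is the following.

\begin{CLA}\label{oneroot}
$F(s)=F_0(s-s_1)^m$ for a rational function $s_1$ on $B$.
\end{CLA}

We first deduce the Lemma from the Claim. Put $b=\rho/(\omega_0-s_1\omega)$ and $a=-bs_1$. Then $b^m=F_0$ and $a^m=F(0)$. So $a$ and $b$ are holomorphic, and they belong to $H^0(B,T_B)$ by Lemma \ref{pos}(a). We have
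$$\rho=a\omega+b\omega_0,\qquad F(s)=(a+bs)^m.$$
The sections $a,b$ have no common zero, because $R$ contains no fibre of $\pi$.

On $R$ we have $a=-b\varphi$, hence $r_s=(a+bs)^{m-1}r$ with $r=-b/\omega$. Apply Lemma \ref{rs} to two general values of $s$. By Lemma \ref{pos}(b) and the pencil trick, we get $\langle r,\cdot\rangle=0$ on $H^0(\wedge^2\EE\otimes K_B^2)$.

If $B=\proj^1$, then $H^0(K_C)=H^0(\EE\otimes K_B)$, and we may test on $\sigma=\omega_0\wedge\omega$. The form
$$\frac{r\Wr(\sigma)}\rho=-\frac{b\,d\varphi}{a+b\varphi}$$
has residue $1$ at each of the $2g-2$ zeros of $\omega$, and no other pole outside $R$. So $\langle r,\sigma\rangle=2-2g\ne0$, a contradiction.

Hence $B$ is elliptic. Trivializing $T_B$, the sections $a$ and $b\ne0$ become constants, and $\rho\in W$. Lemma \ref{cocycle} gives the cocycle.
\end{proof}

\noindent\emph{Proof of Claim \ref{oneroot}.} Enlarge $\wC$ so that $F=F_0\prod_\mu(s-s_\mu)^{m_\mu}$, where the $s_\mu$ are distinct functions on $\wC$. They have bounded degree, since $F_0s_\mu$ is holomorphic. Suppose that there are at least two of them.

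Let $\Sigma\subset B$ consist of the zeros of $F_0$ and of $\prod_{\mu\ne\nu}(s_\mu-s_\nu)$. It has bounded cardinality. Away from $\Sigma$, the $s_\mu$ are locally holomorphic functions on $B$, with distinct values.

Let $x\in\wC$ lie over $b\notin\Sigma$, and let $p\in R$ lie over $b$. By (\ref{F}) there is a unique $\mu$ with $\varphi(p)=s_\mu(x)$, and then $\varphi=s_\mu$ on the scheme $R$ near $p$. We say that $p$, or the corresponding cluster at $x$, has \emph{type I} if $\mu=1$, and \emph{type II} otherwise.

\emph{Every sheet belongs to clusters of both types.} Indeed, by (\ref{large}), the function $\varphi\circ p_i-s_\mu$ has degree at least $\lambda$ minus a bounded quantity. We have
$$\prod\nolimits_\mu(\varphi\circ p_i-s_\mu)^{m_\mu}=p_i^*\big(\rho^m/(F_0\,\omega^m)\big).$$
Over $\Sigma$, the zeros of the right-hand side and the poles of each factor have bounded degree. So the same is true of the zeros of each factor. Thus each factor has a zero $x$ away from $\Sigma$, and there $p_i(x)\in R$.

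Next we separate the two types. By Lemmas \ref{rs} and \ref{cocycle}, for each general $s$ there is a cocycle with residue $r_s$. Divide it by $-F_0$. At a point $p$ as above the residue becomes $H_\mu(s)/\omega$, where
$$H_\mu(s)=\frac{F(s)}{F_0\,(s-s_\mu)}.$$
Consider, on polynomials $H$ of degree $<m$, the functional $\Res_{s=s_\nu}(F_0H/F)\,ds$. It takes the value $\delta_{\mu\nu}$ on $H_\mu$. By Lagrange interpolation it is a combination of the evaluations at $m$ fixed general values of $s$. The coefficients have bounded degree on $\wC$, and away from $\Sigma$ they are locally holomorphic functions on $B$.

Form the corresponding combinations of cocycles, once for $\nu=1$ and once summing over $\nu\ne1$. We obtain two alternating families $\kappa',\kappa''$ of functions satisfying (\ref{coc}). Their poles over $\Sigma$ have bounded degree. Near any $x$ away from $\Sigma$, the family $\kappa'$ is given by a kernel which has residue $1/\omega$ at the points of type I and is holomorphic at those of type II. The same holds for $\kappa''$ with the types exchanged.

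An alternating holomorphic function of three points vanishes on the diagonals. Hence, away from $\Sigma$, the product $\kappa'\kappa''$ is given by a holomorphic function of three points. In particular $\kappa'_{ijl}\kappa''_{ijl}$ has bounded degree. By Lemma \ref{rigid},
$$\kappa'_{ijl}\,\kappa''_{ijl}=\Pi$$
does not depend on $i,j,l$. We show that both $\Pi=0$ and $\Pi\ne0$ are impossible.

\smallskip
\emph{The case $\Pi=0$.} Suppose that $i,j$ meet in a cluster of type I. Then $\kappa'_{ijl}$ has a pole for every $l$ outside the cluster. For $l$ inside it, the leading term of $\kappa'_{ijl}$ is a non-zero multiple of
$$\frac1{z_i-z_j}+\frac1{z_j-z_l}+\frac1{z_l-z_i}.$$
This vanishes only if $z_i,z_j,z_l$ form an equilateral triangle, which happens for at most one $l$. Call that $l$ exceptional.

Thus $\kappa''_{ijl}=0$ if $l$ is not exceptional. If $l$ is exceptional and $q$ is a fourth sheet, the same argument gives $\kappa''_{ijq}=\kappa''_{ilq}=\kappa''_{jlq}=0$. By (\ref{coc}), $\kappa''_{ijl}=0$ for \emph{all} $l$. The symmetric statements hold for type II. In particular no pair of sheets meets in clusters of both types.

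Now let $j$ meet $i$ in type I and $l$ in type II. Then $l\ne i$ and $\kappa'_{ijl}=0$. So $l$ is exceptional, and it meets $j$ in type I as well. This is a contradiction.

\smallskip
\emph{The case $\Pi\ne0$.} Call $x\in\wC$ \emph{good} if it lies away from $\Sigma$ and $\Pi(x)\ne0$. Away from $\Sigma$, the function $\Pi$ is locally a symmetric holomorphic function of the sheets, hence locally a function on $B$. So its order at a zero is at least the multiplicity of $D_{ij}$ there. As $\Pi$ has bounded degree, the two sheets of any edge meet at some good point.

Let $\kappa$ be $\kappa'$ or $\kappa''$. Both $\kappa$ and $1/\kappa$ satisfy (\ref{coc}). If four elements of a field have sum zero, and so do their inverses, then they are the roots of an even polynomial, and they cancel in pairs. Put
$$T_{ij|lq}=\kappa_{ijl}-\kappa_{ijq}=Z_{jl}+Z_{li}-Z_{jq}-Z_{qi}.$$
We conclude that, for any four sheets, labelled $1,2,3,4$,
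\begin{equation}\label{quartet}
T_{12|34}\;T_{13|24}\;T_{23|14}=0.
\end{equation}

Let $S$ be a cluster with at least two elements at a good point. Take $\kappa=\kappa'$ if it has type I, and $\kappa=\kappa''$ otherwise. We claim that $|S|=2$.

If $1,2,3\in S$ and $4\notin S$, the leading term of $T_{12|34}$ is a non-zero multiple of $1/(z_2-z_3)+1/(z_3-z_1)\ne0$. The same applies to the other two factors, against (\ref{quartet}).

If $S$ contains all the sheets, the leading term of $T_{12|34}$ vanishes only when $z_1+z_2=z_3+z_4$. Two distinct chords of a circle with the same midpoint are diameters. So (\ref{quartet}) forces $z_1+z_2+z_3+z_4=0$. This fails for four consecutive $n$-th roots of unity, since $n\ge5$. The claim follows.

So let $S=\{1,2\}$. If $3$ and $4$ lie in two different further clusters, then $T_{13|24}$ and $T_{23|14}$ have poles, and so $\kappa_{123}=\kappa_{124}$. There are at least two further clusters, since $n\ge5$. It follows that $\kappa_{12l}$ does not depend on $l$. As $\kappa'\kappa''=\Pi$, this holds for both $\kappa'$ and $\kappa''$.

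Finally, take two edges $\{1,2\}$ and $\{2,3\}$, and a good point where $2$ and $3$ meet. There one of $\kappa'_{123},\kappa''_{123}$ has a pole. Since $n\ge5$, some $l\notin\{1,2,3\}$ does not meet $1$ at that point. Then $\kappa'_{12l}$ and $\kappa''_{12l}$ are both finite there. This contradicts their independence of $l$, and proves the Claim.\qed

\subsection{The addition formula}
We need an algebraic fact. For a symmetric family $(P_{ij})_{i\ne j}$ put $(\partial P)_{ijl}=P_{ij}+P_{jl}+P_{li}$. If $\partial P=0$, then $P_{ij}=P_{lq}$ for disjoint pairs. So $\partial$ is injective for $n\ge5$, and bijective for $n=5$.

\begin{LEM}\label{cubic}
Let $n\ge5$. In a field containing $\CC$, let $\kappa$ be an alternating family satisfying (\ref{coc}), with $\kappa_{ijl}^2=(\partial P)_{ijl}$. Put $Y_j(i,l)=-2\kappa_{ijl}(P_{ij}-P_{jl})$. Then the quantities
\begin{equation}\label{formulas}
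\begin{aligned}
Q_{ij}&=\tfrac12\big(Y_j(i,l)+Y_j(i,q)-Y_j(l,q)\big),\\
g_2&=4(P_{ij}^2+P_{ij}P_{jl}+P_{jl}^2)+2\kappa_{ijl}(Q_{ij}-Q_{lj}),\\
g_3&=4P_{ij}^3-g_2P_{ij}-Q_{ij}^2
\end{aligned}
\end{equation}
depend only on the indices shown on the left. They satisfy $Q_{ji}=-Q_{ij}$ and $Q_{ij}+Q_{lj}=Y_j(i,l)$, as well as the polynomial identity
\begin{equation}\label{line}
4\xi^3-g_2\xi-g_3-\big(Q_{ij}-2\kappa_{ijl}(\xi-P_{ij})\big)^2=4(\xi-P_{ij})(\xi-P_{jl})(\xi-P_{li}).
\end{equation}
\end{LEM}
\begin{proof}
Changing one auxiliary index at a time, we reduce all the assertions to identities among five indices. So let $n=5$. Then $P=\partial^{-1}(\kappa^2)$, and we must check polynomial identities on the $6$-dimensional space of alternating solutions of (\ref{coc}).

Take a lattice in $\CC$ and five points $y_i$, distinct modulo the lattice. Put $\kappa_{ijl}=\zeta(y_i-y_j)+\zeta(y_j-y_l)+\zeta(y_l-y_i)$. By (\ref{FS}) and the addition theorems, all the assertions hold, with $P_{ij}=\wp(y_i-y_j)$, $Q_{ij}=\wp'(y_i-y_j)$ and the usual $g_2,g_3$. Modulo translations these data depend on $6$ parameters, and (\ref{formulas}) recovers them from $\kappa$. So such families $\kappa$ are Zariski dense.
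\end{proof}

Let now $\kappa$ be the cocycle of Lemma \ref{base}. Near a point of $R$ we use the coordinate $y=\int\omega$. For two sheets in the corresponding cluster we put $u_{ij}=y\circ p_i-y\circ p_j$. The kernels can be taken with polar part $1/(y-y')$.

\begin{LEM}\label{group}
There are an elliptic curve $E:\eta^2=4\xi^3-g_2\xi-g_3$ over $\CC$ and a $G$-equivariant family of morphisms $v_{ij}:\wC\to E$ such that:

\noindent (a) $v_{ji}=-v_{ij}$ and $v_{ij}+v_{jl}+v_{li}=0$;

\noindent (b) $v_{ij}(x)=0$ exactly when $i,j$ meet at $x$, and there $v_{ij}/u_{ij}\to1$ in the uniformizing coordinate of $E$;

\noindent (c) $\kappa_{ijl}=\zeta(v_{ij})+\zeta(v_{jl})+\zeta(v_{li})$, for lifts with sum zero.
\end{LEM}
\begin{proof}
Locally, $\kappa_{ijl}$ is the sum of the terms $1/u$ over the pairs that meet, plus a holomorphic function of three points vanishing on the corresponding diagonals. Moreover $1/uv+1/vw+1/wu=0$ when $u+v+w=0$. Hence $\kappa_{ijl}^2$ is the sum of the terms $1/u^2$, plus a holomorphic function of three points.

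Apply to $\kappa^2$ a left inverse of $\partial$ which commutes with permutations, and call the result $P$. Then $P_{ij}$ is locally a holomorphic function of the $n$ sheets, plus $1/u_{ij}^2$ if $i,j$ meet. By Lemma \ref{rigid}, all entries of $\kappa^2-\partial P$ are equal. So this family lies in the image of $\partial$. It is also killed by the left inverse, and hence
$$\kappa^2=\partial P.$$
Lemma \ref{cubic} gives functions $Q_{ij}$ on $\wC$ and, by equivariance, functions $g_2,g_3$ on $B$.

\emph{The functions $g_2,g_3$ are constant.} We check that they have no pole at any $x\in\wC$. Suppose first that there are at least two clusters at $x$. Take $j$ in a smallest one, and $i,l,q$ outside it; this is possible since $n\geq 5$. If $i,l$ meet, then $P_{ij}-P_{lj}$ is divisible by $u_{il}$. So $Y_j(i,l)$ is a holomorphic function of the $n$ sheets, and the same holds for $Y_j(i,q)$ and $Y_j(l,q)$. Thus $Q_{ij}$ is finite at $x$. Also $Q_{ij}-Q_{lj}=Y_j(i,q)-Y_j(l,q)$ is divisible by $u_{il}$ if $i,l$ meet. By (\ref{formulas}), $g_2$ and $g_3$ are finite at $x$.

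Suppose now that there is a single cluster. All $|u_{ij}|$ are comparable to $\varepsilon=|t|^{1/n}$. An alternating holomorphic function of three variables vanishes to order $3$ at the origin, so
$$\kappa_{ijl}=1/u_{ij}+1/u_{jl}+1/u_{li}+O(\varepsilon^3).$$
Now $P,Q,g_2,g_3$ are homogeneous polynomials in $\kappa$, of degrees $2,3,4,6$. On the main term they take the values $1/u^2$, $-2/u^3$, $0$, $0$. Hence
$$Q_{ij}=-2/u_{ij}^3+O(\varepsilon),\qquad g_2=O(1),\qquad g_3=O(|t|^{-2/n}).$$
As $g_3$ is meromorphic in $t$, it has no pole either.

It follows from $Q_{ij}^2=4P_{ij}^3-g_2P_{ij}-g_3$ that $Q_{ij}$ has poles only where $i,j$ meet. At such a point $Q_{ij}\sim-2/u_{ij}^3$. We have just seen this for a single cluster. Otherwise it follows from $Q_{ij}=Y_j(i,l)-Q_{lj}$, with $l$ outside the cluster.

\emph{The cubic is smooth.} If not, it has the form $\eta^2=4(\xi-a)^2(\xi+2a)$. For an edge $\{i,j\}$ put $\chi=-Q_{ij}/(2(P_{ij}-a))$. Since $\chi^2=P_{ij}+2a$, the poles of $\chi$ are exactly the points where $i,j$ meet, and there $\chi\sim1/u_{ij}$. So the $1$-form $\chi\cdot(p_i^*\omega-p_j^*\omega)$ has poles, and all its residues are positive integers. This is impossible.

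Put $v_{ij}=(P_{ij},Q_{ij})$. Part (b) has been checked. By (\ref{line}), the points $v_{ij},v_{jl},v_{li}$ are cut out on $E$ by a line of slope $-2\kappa_{ijl}$. This gives (a) and (c).
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
By equivariance there is a morphism $\psi:C\to E$ with $\psi\circ p_i=\sum_{j\ne i}v_{ij}$. It satisfies $\psi\circ p_i-\psi\circ p_j=nv_{ij}$.

Let $U$ be a small disc centred at $b\in B$, so that $\pi^{-1}(U)$ is a union of discs. Choose a holomorphic map $\psi_U:\pi^{-1}(U)\to E$ with $n\psi_U=\psi$. Near a point $x$ over $b$, the differences $\psi_U\circ p_i-\psi_U\circ p_j-v_{ij}$ are constant $n$-torsion points. They satisfy the relations of Lemma \ref{group}(a), and they vanish when $i,j$ meet at $x$. So, after adding a suitable $n$-torsion point to $\psi_U$ on each disc,
$$\psi_U\circ p_i-\psi_U\circ p_j=v_{ij}.$$
This holds near $x$, hence everywhere over $U$ by continuation and equivariance.

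On overlaps, $\psi_U-\psi_{U'}$ is then a locally constant function $U\cap U'\to E[n]$. Glue the products $U\times E$ by these translations. The result $X$ is the quotient of $B'\times E$ by a finite group of translations, for some isogeny $B'\to B$. So $X$ is an abelian surface, and the maps $(\pi,\psi_U)$ define a morphism $C\to X$. By Lemma \ref{group}(b), it separates the points of each fibre of $\pi$, and it is immersive at the points of $R$. Hence it is an embedding.

Let $\tilde y$ be a lift of $\psi_U$ to $\CC$. The form $\tilde\omega=d\tilde y$ is globally defined, and together with $\pi^*H^0(K_B)$ it spans $H^0(\Omega^1_X)$. Consider the function $\zeta(\tilde y(p)-\tilde y(q))$, replaced by zero on the squares of the unramified discs. By Lemma \ref{group}(c) it is a kernel for $\kappa$, and its residue is $1/\tilde\omega$.

By the second part of Lemma \ref{cocycle}, $\tilde\omega=\omega$ on the scheme $R$. Since $R$ is the divisor of a form pulled back from $B$, we get $\tilde\omega-\omega\in\pi^*H^0(K_B)$. By Lemma \ref{base}, $W=H^0(\Omega^1_X)$.\qed

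\begin{remark}\label{biell}
Theorem \ref{main} fails for $m=2$ and $k=4$. Let $C$ be bielliptic of genus $g\ge10$, and let $W$ be a base-point-free pencil of anti-invariant forms. The invariant forms span a line, so the anti-invariant part of $S^2H^0(K_C)$ injects into $H^0(K_C^2)$. Hence every $\tau\in\im(\gamma^2_C)$ is invariant. Then $\tau/(\omega_s\omega^2)$ is anti-invariant and $f_s(\tau)=0$. So $(G_2)$ holds, by Lemma \ref{interp}.

If $W$ came from an embedding in an abelian surface, the involution would extend to one of the form $x\mapsto x_0-x$. That has only $16$ fixed points, while the bielliptic involution has $2g-2$. We have not determined what happens for $5\le k\le8$.
\end{remark}

\end{document}
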